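\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of pseudolocality]{A direct proof of pseudolocality for Ricci flow on almost Euclidean noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pseudolocality theorem of Cheng and Zhang. It applies to every complete Ricci flow, whether $\mathcal L$-complete or not, and it shows that an initial entropy deficit of order $\alpha^2$ forces $|\Rm|\le\alpha/t$. The proof uses no reduced geometry, injectivity radius estimate, compactness theorem for Ricci flows, or rigidity theorem. Strong uniqueness on the Euclidean space follows by letting $\alpha\to0$.
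\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics is a Ricci flow \cite{H} if it satisfies
$$\partial_t g_t=-2\Ric_{g_t}.$$
Complete solutions with bounded curvature are determined by their initial data \cite{ChZ}. The strong uniqueness problem asks for the same conclusion when no curvature bound is assumed at positive times. B.-L.~Chen \cite{C} solved it for the Euclidean space $\mathbb R^3$, asked about higher dimensions, and observed that a sufficiently general pseudolocality theorem would give the answer.

Perelman's pseudolocality theorem \cite[\S10]{P} bounds the curvature of a flow near a region which is initially almost Euclidean. That theorem and its later versions \cite{CTY,TW,W} concern flows with bounded curvature. Cheng and Zhang \cite{CZ} replaced this assumption by \emph{$\mathcal L$-completeness}, which requires that minimal $\mathcal L$-geodesics with endpoints in a compact set exist and stay in a compact set. Their main result \cite[Theorem 1.4]{CZ} is the $\mathcal L$-complete case of the following theorem.

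\begin{thm}\label{main}
Given $n$ and $\alpha>0$, there are $\delta>0$ and $\epsilon_0>0$ for which the following holds. Let $(M^n,g_t)_{t\in[0,\epsilon^2]}$, $0<\epsilon\le\epsilon_0$, be a smooth complete Ricci flow on a noncompact manifold. Suppose that $R_{g_0}\ge-1$ and that every compact regular domain $\Omega\subset M$ satisfies
\begin{equation}\label{iso}
\big(\operatorname{Area}_{g_0}(\partial\Omega)\big)^n\ge(1-\delta)\,n^n\omega_n\big(\operatorname{Vol}_{g_0}(\Omega)\big)^{n-1}.
\end{equation}
Then $|\Rm|\le\alpha/t$ on $M\times(0,\epsilon^2]$.
\end{thm}

The $\mathcal L$-completeness assumption was first removed by Huang and Peng. In \cite{HP1} they proved that Perelman's $\mu$-entropy is monotone on complete flows with scalar curvature bounded below, and they answered Chen's question. In \cite{HP2} they extended Perelman's local theorem to all complete flows. Theorem \ref{main} is therefore known, and the purpose of this paper is to simplify its proof. We do not treat the local theorem. We deduce Theorem \ref{main} from the following quantitative estimate.

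\begin{thm}\label{entropy}
There is a constant $\kappa=\kappa(n)\in(0,1)$ for which the following holds. Let $0<\alpha\le1$, and let $(M^n,g_t)_{t\in[0,T]}$ be a smooth complete Ricci flow on a noncompact manifold. Suppose that $R_{g_0}$ is bounded below and that
$$\mu(g_0,\tau)\ge-\kappa\alpha^2\qquad\text{for all }\tau\in(0,2T].$$
Then $|\Rm|\le\alpha/t$ on $M\times(0,T]$.
\end{thm}

With an unspecified function of $\alpha$ in place of $\kappa\alpha^2$, this is contained in \cite[Theorem 1.1]{HP2}. We have not found the quadratic dependence in the literature. The uniqueness results of \cite{CZ} are recovered in Section 5. In particular, we obtain the following theorem of \cite{HP1}, which contains \cite[Theorem 1.6]{CZ}.

\begin{thm}\label{euclid}
A smooth complete Ricci flow on $\mathbb R^n$ that starts from the Euclidean metric is stationary.
\end{thm}

As in \cite[\S10]{P}, we run a monotone quantity from a point of large curvature back to the initial time, where the logarithmic Sobolev inequality controls it. The argument has two parts, and we shorten both.

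The first part is monotonicity without a curvature bound. In \cite{CZ} it comes from the theory of the reduced distance, carried over to $\mathcal L$-complete flows. In \cite{HP1} it comes from a vector heat equation and a variational formula for the Fisher information, with separate proofs that the energy and the entropy are finite and regular in time. We instead add an absorbing potential $V$ to the conjugate heat equation and work on a \emph{closed} manifold. Every error term is bounded by the integral of $V+V^2$, and one differential inequality shows that this integral is small (Proposition \ref{mono}). The choice of $V$ is in the spirit of Chen's localized maximum principle \cite{C}.

The second part turns almost constancy of the monotone quantity into a curvature bound. Both \cite{CZ} and \cite{HP1,HP2} do this by blowing up, which requires derivative estimates, noncollapsing, Hamilton's compactness theorem, and a rigidity theorem for the limit. We replace these by an integration by parts on a single time slice (Lemma \ref{slice}). It is an approximate form of the identity $\operatorname{div}(e^{-f}\Rm)=0$ on gradient solitons, which is used in \cite{Ca,MS}.

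\section{Preliminaries}

This section lists the standard facts that we use. Throughout, $M^n$ is connected and noncompact, with $n\ge2$. A complete Ricci flow is smooth on $M\times[0,T]$ and has complete time slices. We write $dg$ for the volume measure and $\Box=\partial_t-\Delta_{g_t}$. Differential inequalities for Lipschitz functions are understood in the sense of distributions.

Along any Ricci flow we have \cite{H}
\begin{equation}\label{bochner}
\Box|\Rm|^2\le-2|\nabla\Rm|^2+C(n)|\Rm|^3.
\end{equation}
If the flow is complete and $k\ge0$, then by \cite[Corollary 2.3(i)]{C}
\begin{equation}\label{scalar}
R_{g_0}\ge-k\quad\Longrightarrow\quad R_{g_t}\ge-k\ \text{ for all }t\in[0,T].
\end{equation}
All of our cutoff functions are built from the following function.

\begin{lem}\label{rho}
On a complete Ricci flow there is a locally Lipschitz function $\rho:M\times[0,T]\to[0,\infty)$ with compact sublevel sets, $|\nabla\rho|\le1$, and $\Box\rho\ge0$. If $\psi$ is Lipschitz and nondecreasing, and $\psi''\le q$ for a continuous function $q\ge0$, then
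\begin{equation}\label{chain}
\Box\,\psi(\rho)\ge-q(\rho).
\end{equation}
\end{lem}

\begin{proof}
Fix $p\in M$ and put $d(x,t)=\dist_{g_t}(p,x)$. Given $t'$ and $L$, for $t$ near $t'$ the metrics $g_t$ and $g_{t'}$ are $2$-bi-Lipschitz on the compact ball $\overline B_{g_{t'}}(p,3L)$. This ball therefore contains $B_{g_t}(p,L)$. It follows that $d$ is locally Lipschitz and has compact sublevel sets.

Choose $r>0$ such that $d^2$ is smooth on $\{d<2r\}$. By \cite[Lemma 8.3(a)]{P}, $\Box d\ge-C$ on $\{d>r\}$, where $C$ depends only on $n$, $r$, and an upper bound for $\Ric$ on $\{d\le r\}$. This holds pointwise off the cut locus, and hence distributionally, since the singular part of $\Delta d$ is nonpositive. Thus $\rho=\sqrt{1+d^2}+C't$ has the stated properties when $C'$ is large.

For smooth $\psi$, \eqref{chain} follows from $\Box\psi(\rho)=\psi'\Box\rho-\psi''|\nabla\rho|^2$. The general case follows by mollifying $\psi$.
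\end{proof}

For a compactly supported Lipschitz function $w$ and $\tau>0$, Perelman's entropy is
$$\W(g,w,\tau)=\int\Big(\tau\big(4|\nabla w|^2+Rw^2\big)-w^2\log w^2-\big(n+\tfrac n2\log4\pi\tau\big)w^2\Big)\,dg.$$
Its infimum under the constraint $\int w^2dg=1$ is the scale-invariant quantity $\mu(g,\tau)$. Normalizing $w$ gives
\begin{equation}\label{mass}
\W(g,w,\tau)\ge b\,\mu(g,\tau)-b\log b,\qquad\text{where } b=\int w^2dg>0.
\end{equation}
To a positive function $u$ and a scale $\tau$ we associate $f$, $dm$ and $S$ by
\begin{equation}\label{notation}
u=(4\pi\tau)^{-\frac n2}e^{-f},\qquad dm=u\,dg,\qquad S=\Ric+\nabla^2f-\frac g{2\tau}.
\end{equation}
On a closed manifold, let $(g,u,\tau)$ vary smoothly, with $\partial_tg=v$ and $\partial_t(dm)=\phi\,dm$. Perelman's first variation formula (\cite[\S\S1.1, 3.1]{P}; see also \cite{KL}) reads
\begin{equation}\label{variation}
\frac d{dt}\W(g,\sqrt u,\tau)=\int\big(\langle\dot\tau g-\tau v,S\rangle+\phi H\big)\,dm,
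\end{equation}
where $H=\tau(2\Delta f-|\nabla f|^2+R)+f-n-1$.

The isoperimetric hypothesis enters only through the logarithmic Sobolev inequality; see \cite[Chapter 22]{RF3}.

\begin{thm}\label{lsi}
If $g_0$ satisfies \eqref{iso} with $0\le\delta<1$, and $R_{g_0}\ge-k$, then
$$\mu(g_0,\tau)\ge\log(1-\delta)-k\tau\qquad\text{for all }\tau>0.$$
\end{thm}

Indeed, by \eqref{iso} the Euclidean symmetrization $w^*$ of $|w|$ satisfies $\int|\nabla w|^2\ge(1-\delta)^{2/n}\int|\nabla w^*|^2$. One then applies Gross's inequality \cite{G}, namely $\mu(g_E,\cdot)\ge0$, to $w^*$ at the scale $(1-\delta)^{2/n}\tau$.

\section{Perelman's entropy on complete Ricci flows}

In this section we prove Perelman's entropy formula, as an inequality, with no curvature bound. It contains the monotonicity $\mu(g_T,\sigma)\ge\mu(g_0,\sigma+T)$ of \cite{HP1}, and it retains the full tensor $S$, which we need in Section 4.

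\begin{prop}\label{mono}
Let $(M,g_t)_{t\in[0,T]}$ be a complete Ricci flow with $R_{g_0}\ge-k$, where $k\ge0$. Let $\sigma>0$ satisfy $\mu(g_0,\sigma+T)>-\infty$, and put $\tau=\sigma+T-t$. Let $w\in C_c^\infty(M)$ satisfy $\int w^2dg_T=1$. Then the problem
$$-\partial_tu=\Delta u-Ru,\qquad u(\cdot,T)=w^2,$$
has a smooth solution on $M\times[0,T]$, positive for $t<T$, such that $\int u\,dg_t\le1$ and
\begin{equation}\label{defect}
\int_0^T\tau\int_M|S|^2\,dm\,dt\le\W(g_T,w,\sigma)-\mu(g_0,\sigma+T).
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be a large parameter. In this proof $C$ depends only on $n,k,\sigma,T,w$, and $o(1)$ denotes a quantity that tends to $0$ as $A\to\infty$.

\smallskip
\noindent\emph{Step 1: an equation on a closed manifold.}
Choose a compact domain $D\subset M$ such that $\rho>A$ outside the interior of $D$ at all times. By doubling a slightly larger domain, regard $D$ as a subset of a closed manifold $N$. Extend $g_t|_D$ to any smooth family of metrics $g_t$ on $N$. The tensor $E=\partial_tg+2\Ric$ vanishes on $D$.

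Now choose $K\ge12$ such that $|E|+|\tr E|+|R|\le K$ on $N\times[0,T]$. Set
$$\psi(r)=\min\{K,\,12(A-r)^{-2}\}\ \text{ for }r<A,\qquad\psi(r)=K\ \text{ for }r\ge A.$$
This function is nondecreasing, and its only corner is concave. It satisfies $\psi''\le\frac12\psi^2$ and $(\psi')^2\le\frac13\psi^3$. Define $V=\psi(\rho)$ on $D$ and $V=K$ on $N\setminus D$. Then $V$ is positive and Lipschitz. By \eqref{scalar} and \eqref{chain}, on $N\times[0,T]$ we have
\begin{equation}\label{V}
\begin{gathered}
\Box V\ge-\tfrac12V^2,\qquad|\nabla V|^2\le\tfrac13V^3,\\
|E|\le V,\qquad\min\{R,\,R-\tfrac12\tr E\}\ge-k-V.
\end{gathered}
\end{equation}

Choose $a\in(0,1/A)$ so small that
$$a\int_N(1+V)\,dg_T\le\frac1A,\qquad\W\big(g_T,\sqrt{w^2+a},\sigma\big)\le\W(g_T,w,\sigma)+\frac1A.$$
The second condition can be met because $|\nabla\sqrt{w^2+a}|\le|\nabla w|$. Let $u=u_A$ solve the linear problem
$$-\partial_tu=\Delta u-\big(R-\tfrac12\tr E+V\big)u,\qquad u(\cdot,T)=w^2+a,$$
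on $N\times[0,T]$. In the notation \eqref{notation}, this equation says that
\begin{equation}\label{dm}
\partial_t(dm)=(-\Delta u+Vu)\,dg.
\end{equation}
By \eqref{V} and the maximum principle, $0<u\le C$. Hence $f\ge-C$.

\smallskip
\noindent\emph{Step 2: little mass is absorbed.}
By \eqref{dm} and \eqref{V},
$$\frac d{dt}\int V\,dm=\int(\Box V+V^2)\,dm\ge\frac12\int V^2\,dm.$$
At $t=T$ we have $\int V\,dm=o(1)$, since $V\to0$ uniformly on the support of $w$. Moreover, $\frac d{dt}\int dm=\int V\,dm$. Therefore, uniformly in $t$,
\begin{equation}\label{small}
\int V\,dm=o(1),\qquad\int_0^T\!\!\int V^2\,dm\,dt=o(1),\qquad\int dm=1+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 3: the change of entropy.}
Put $\W(t)=\W(g_t,\sqrt u,\tau)$, computed on $N$. The Lie derivatives of $g$ and $dm$ along $\nabla f$ are $2\nabla^2f$ and $-\Delta u\,dg$. By diffeomorphism invariance we may subtract them from $\partial_tg$ and $\partial_t(dm)$. Thus we may use \eqref{variation} with $v=E-2\Ric-2\nabla^2f$, $\phi=V$ and $\dot\tau=-1$. This gives
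\begin{equation}\label{Wprime}
\W'(t)=\int\big(2\tau|S|^2-\tau\langle E,S\rangle+VH\big)\,dm.
\end{equation}
Although $V$ is only Lipschitz, the time integral of \eqref{Wprime} is valid. To see this, mollify $V$; the corresponding solutions converge in $C^{2,1}$ by the Schauder estimates.

Integration by parts and \eqref{V} give
\begin{align*}
\int V\big(2\Delta f-|\nabla f|^2\big)\,dm&=\int\big(V|\nabla f|^2-2\langle\nabla V,\nabla f\rangle\big)\,dm\\
&\ge-\int\frac{|\nabla V|^2}V\,dm\ge-\frac13\int V^2\,dm.
\end{align*}
We also have $VR\ge-kV-V^2$, $Vf\ge-CV$, and $\langle E,S\rangle\le|S|^2+\frac14V^2$. Hence
$$\W'(t)\ge\tau\int|S|^2\,dm-C\int(V+V^2)\,dm.$$
Integrating, and using \eqref{small} and the choice of $a$, we obtain
\begin{equation}\label{approx}
\int_0^T\tau\int_N|S|^2\,dm\,dt\le\W(g_T,w,\sigma)-\W(0)+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 4: the initial time.}
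At $t=0$ let $\zeta=\cos\theta$, where $\theta=\frac\pi2\min\{1,(\rho-A+1)_+\}$ on $D$ and $\theta=\frac\pi2$ elsewhere. Then $\zeta\sqrt u$ is supported in $D$, so it is a test function on $M$. On the set $\{\theta>0\}$ we have $V\ge1$. On this set, the Cauchy--Schwarz inequality, \eqref{V}, and the bound $u\le C$ give, respectively,
\begin{gather*}
|\nabla(\zeta\sqrt u)|^2\le|\nabla\sqrt u|^2+|\nabla\theta|^2u,\qquad R\zeta^2u\le Ru+(k+V)u,\\
-\zeta^2u\log(\zeta^2u)\le-u\log u+Cu.
\end{gather*}
Elsewhere $\zeta=1$. It follows that
$$\W(g_0,\zeta\sqrt u,\sigma+T)\le\W(0)+C\int V\,dm,\qquad\int(1-\zeta^2)\,dm\le\int V\,dm.$$
By \eqref{mass} and \eqref{small}, we conclude that $\W(0)\ge\mu(g_0,\sigma+T)-o(1)$.

\smallskip
\noindent\emph{Step 5: the limit.}
As $A\to\infty$, the functions $u_A$ are uniformly bounded, and $V\to0$ in the Lipschitz norm on compact subsets of $M\times[0,T]$. By the local Schauder estimates, a subsequence of $u_A$ converges in $C^{2,1}_{\mathrm{loc}}(M\times[0,T])$ to a solution $u\ge0$ of the stated problem. This solution is smooth, and it is positive for $t<T$ by the strong maximum principle. Fatou's lemma, applied to \eqref{small} and \eqref{approx}, gives $\int u\,dg_t\le1$ and \eqref{defect}.
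\end{proof}

\section{Pseudolocality for complete Ricci flows}

In this section we prove Theorems \ref{entropy} and \ref{main}. From now on, $C$ denotes constants depending only on $n$. We begin with a lemma about a single metric. It says that curvature of unit size cannot look like that of a shrinking soliton at a very small scale.

\begin{lem}\label{slice}
There is a constant $c(n)>0$ for which the following holds. Let $(M^n,g)$ be a Riemannian manifold, let $\tau>0$, and let $u>0$ be smooth with $\int dm\le1$, in the notation \eqref{notation}. Let $\eta:M\to[0,1]$ be a compactly supported Lipschitz function with $|\nabla\eta|\le1$. Suppose that $|\Rm|\le2$ on $\{\eta>0\}$ and that $\int\eta^2|\Rm|^2dm\ge\frac12$. Then
\begin{equation}\label{gap}
\tau+\int\eta^2\big(|S|^2+\tau|\nabla\Rm|^2\big)\,dm\ge c(n).
\end{equation}
\end{lem}

\begin{proof}
Denote the left side of \eqref{gap} by $\varepsilon^2$. We may assume that $\varepsilon\le1$, and so $\tau\le1$. Write $\|\cdot\|$ for the norm of $L^2(dm)$. The function
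$$\Theta=\sqrt\tau+\eta|S|+\sqrt\tau\,\eta|\nabla\Rm|$$
satisfies $\|\Theta\|\le2\varepsilon$.

Let $Y=\sqrt\tau\,\nabla f$, so that
\begin{equation}\label{Y}
\sqrt\tau\,\nabla Y=\tfrac12g+\tau(S-\Ric).
\end{equation}
Integration by parts gives $\|\eta Y\|^2=\int\sqrt\tau\operatorname{div}(\eta^2Y)\,dm\le C+2\|\eta Y\|$. Hence
\begin{equation}\label{Ybound}
\|\eta Y\|\le C.
\end{equation}

With the convention $R_{jk}=R_{ijki}$, the contracted Bianchi identity and the Ricci identity are
$$\nabla_iR_{jk}-\nabla_jR_{ik}=\nabla_lR_{ijkl},\qquad\nabla_i\nabla_j\nabla_kf-\nabla_j\nabla_i\nabla_kf=-R_{ijkl}\nabla_lf.$$
Their sum is $\nabla_iS_{jk}-\nabla_jS_{ik}=e^f\nabla_l(e^{-f}R_{ijkl})$. Pair this with a compactly supported Lipschitz tensor $Z_{ijk}$ that is skew in $i,j$. Integrating both sides by parts against $dm$, we get
\begin{equation}\label{bianchi}
\int R_{ijkl}\nabla_lZ_{ijk}\,dm=2\int S_{jk}\big(\nabla_iZ_{ijk}-Z_{ijk}\nabla_if\big)\,dm.
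\end{equation}

We take
$$Z_{ijk}=\eta^2R_{ijkp}X_p,\qquad X=Y/\omega,\qquad\omega=\sqrt{1+|Y|^2}.$$
Then $|X|\le1$ and $\nabla_lX_p=P_{pq}\nabla_lY_q$, where $P=\omega^{-1}g-\omega^{-3}Y\otimes Y$. The eigenvalues of $P$ lie in $[\omega^{-3},1]$. By \eqref{Y},
$$\Big|\sqrt\tau\,\nabla_lZ_{ijk}-\tfrac12\eta^2R_{ijkp}P_{pl}\Big|\le C\eta\,\Theta.$$
Note also that $R_{ijkl}R_{ijkp}P_{pl}\ge\omega^{-3}|\Rm|^2$. Multiplying \eqref{bianchi} by $\sqrt\tau$ therefore yields
$$\frac12\int\omega^{-3}\eta^2|\Rm|^2\,dm\le C\int\Theta\,dm+C\int\eta|S|\big(1+\Theta+\eta|Y|\big)\,dm\le C\varepsilon,$$
where the last step uses the Cauchy--Schwarz inequality and \eqref{Ybound}.

Finally, let $d\nu=\eta^2|\Rm|^2dm$. By \eqref{Ybound} we have $\int\omega^2d\nu\le C$. H\"older's inequality gives
$$\frac12\le\int d\nu\le\Big(\int\omega^{-3}d\nu\Big)^{2/5}\Big(\int\omega^2d\nu\Big)^{3/5}\le C\varepsilon^{2/5}.$$
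This proves \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $\beta=\beta(n)\in(0,1)$ be a small constant, to be fixed at the end, and set $\kappa=\beta^3$. The constants $C$ do not depend on $\beta$. Suppose that $t|\Rm|>\alpha$ at some point.

\smallskip
\noindent\emph{Step 1: choice of a point.}
Following \cite[\S10]{P}, we find a point $(x_0,t_0)$, with $Q=|\Rm|(x_0,t_0)$, such that $t_0Q>\alpha$ and
\begin{equation}\label{pick}
|\Rm|\le(1+\beta)Q\quad\text{on}\quad\Big\{\tfrac{t_0}{1+\beta}\le t\le t_0,\ \ \rho\le\rho(x_0,t_0)+3Q^{-1/2}\Big\}.
\end{equation}
Start from any point with $t|\Rm|>\alpha$. Whenever \eqref{pick} fails, move to a point that violates it. Such a move does not decrease $t_0Q$, multiplies $Q$ by at least $1+\beta$, and increases $\rho$ by at most $3Q^{-1/2}$. Infinitely many moves would make $|\Rm|$ unbounded on a sublevel set of $\rho$, which is compact. So the process stops.

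Rescale the flow parabolically so that $Q=1$, and rescale $\rho$ as a length. The properties of $\rho$ and the entropy hypothesis are preserved, and now $t_0>\alpha$. Put $s=\alpha\beta/2$, so that $t_0-s\ge t_0/(1+\beta)$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[3,\infty)$, and $|\chi'|\le1$. Let $\eta=\chi\big(\rho-\rho(x_0,t_0)\big)$. By \eqref{chain} with $\psi(r)=-\chi^2(r-\rho(x_0,t_0))$, we have $\Box\eta^2\le C$. For $t\in[t_0-s,t_0]$ we have $|\Rm|\le1+\beta\le2$ on the support of $\eta$. On this time interval, \eqref{bochner} gives
\begin{equation}\label{sub}
\begin{aligned}
\Box\big(\eta^2|\Rm|^2\big)&\le C-2\eta^2|\nabla\Rm|^2+C\eta|\nabla\Rm|\\
&\le C-\eta^2|\nabla\Rm|^2.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 2: choice of a test function.}
Let $w_\sigma$ be the function $\exp\big(-\dist_{g_{t_0}}^2(x_0,\cdot)/8\sigma\big)$, multiplied by a fixed cutoff function that equals $1$ near $x_0$ and is supported in a normal chart, and normalized in $L^2(dg_{t_0})$. The Euclidean Gaussian has entropy zero. Dilating the normal coordinates by $\sigma^{-1/2}$ therefore shows that, as $\sigma\to0$,
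$$\W(g_{t_0},w_\sigma,\sigma)\to0,\qquad\int\eta^2|\Rm|^2w_\sigma^2\,dg_{t_0}\to1.$$
Fix $\sigma\le s$ so small that the first quantity is at most $\kappa\alpha^2$ and the second is at least $1-\beta$. Apply Proposition \ref{mono} to $w_\sigma$ on $[0,t_0]$, with $\tau=\sigma+t_0-t$. Since $\sigma+t_0\le2t_0$, the entropy hypothesis gives
\begin{equation}\label{Ssmall}
\int_0^{t_0}\tau\int|S|^2\,dm\,dt\le2\kappa\alpha^2.
\end{equation}

\smallskip
\noindent\emph{Step 3: choice of a time.}
For $h$ with compact support we have $\frac d{dt}\int h\,dm=\int\Box h\,dm$. Integrate \eqref{sub} over $[t,t_0]$, where $t\in[t_0-s,t_0]$. Since $s\le\beta$ and $\int dm\le1$, we find
$$1-C\beta+\int_t^{t_0}\!\!\int\eta^2|\nabla\Rm|^2\,dm\,dt'\le\int\eta^2|\Rm|^2\,dm\,\Big|_t\le(1+\beta)^2.$$
If $\beta$ is small, it follows that $\int\eta^2|\Rm|^2dm\ge\frac12$ for all such $t$, and that
\begin{equation}\label{Dsmall}
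\int_{t_0-s}^{t_0}\int\eta^2|\nabla\Rm|^2\,dm\,dt\le C\beta.
\end{equation}
Thus Lemma \ref{slice} applies at every $t\in[t_0-s,t_0-s/2]$. On this interval $s/2\le\tau\le2s$. Averaging \eqref{gap} over the interval, and using \eqref{Ssmall} and \eqref{Dsmall}, we obtain
$$c(n)\le2s+\frac{8\kappa\alpha^2}{s^2}+C\beta=\alpha\beta+32\beta+C\beta.$$
This is impossible if $\beta=\beta(n)$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\alpha\le1$. Take $\delta=\epsilon_0^2=\kappa\alpha^2/4$. For $0<\tau\le2\epsilon^2$, Theorem \ref{lsi} gives
$$\mu(g_0,\tau)\ge\log(1-\delta)-\tau\ge-2\delta-2\epsilon_0^2=-\kappa\alpha^2.$$
Theorem \ref{entropy} now applies with $T=\epsilon^2$.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{euclid}]
Since $\mu(g_E,\tau)\ge0$ for all $\tau>0$, Theorem \ref{entropy} applies with every $\alpha\in(0,1]$. Hence $\Rm\equiv0$, and so $\partial_tg_t=0$.
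\end{proof}

For other initial metrics we argue as in \cite{CZ}, using two known results. First, if a complete Ricci flow satisfies $|\Rm_{g_0}|\le\Lambda$ and $|\Rm|\le1/t$, then $|\Rm|\le C\Lambda$; this is \cite[Theorem 3.1]{C}, applied at each point with radius $\Lambda^{-1/2}$. Second, two complete Ricci flows with bounded curvature and the same initial metric coincide \cite{ChZ}.

\begin{thm}\label{unique}
Let $(M,g_t)_{t\in[0,T]}$ be a complete Ricci flow. Suppose that $|\Rm_{g_0}|\le\Lambda$, that $R_{g_0}\ge-k$ with $k\ge0$, and that \eqref{iso} holds with $\delta=\kappa/4$. Put $T'=\min\{T,\kappa/(4k)\}$, with $T'=T$ if $k=0$. Then $|\Rm|\le C\Lambda$ on $M\times[0,T']$, and on this interval the flow is determined by $g_0$.
\end{thm}

\begin{proof}
By Theorem \ref{lsi}, $\mu(g_0,\tau)\ge-\kappa$ for $\tau\le2T'$. Theorem \ref{entropy} gives $|\Rm|\le1/t$ on $M\times(0,T']$, and the two results just quoted complete the proof.
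\end{proof}

\begin{rem}
The corresponding statement \cite[Theorem 1.5]{CZ} is written for the whole interval $[0,T]$. It is deduced there from pseudolocality and \cite[Theorem 3.1]{C}, which control only an initial interval such as $[0,T']$. We make no claim about later times.
\end{rem}

\end{document}
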